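\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{rmrk}[lemma]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}\newcommand{\m}{\mathfrak m}
\newcommand{\slt}{\mathfrak{sl}_2}\newcommand{\SL}{\mathrm{SL}}
\newcommand{\n}{\mathbf n}\newcommand{\N}{\mathbf N}
\newcommand{\ad}{\operatorname{ad}}\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}\newcommand{\II}{\mathrm I}

\title{Rolling cones, turning points and Cartan subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
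\maketitle

\begin{abstract}
Poinsot described the motion of a rigid body by one cone rolling on another.
Bor and Levi found the analogous description for the system $\dot g=a(t)g$ in
$\SL_2(\R)$, and wrote $g$ as a rotation placed between two parallel
transports. They assumed that $a(t)$ is never null, and left the opposite case
open. We extend their theorem to every smooth $a(t)$ that meets the null cone
to finite order. Parallel transport has a natural continuation through the
cone, and the rotation angle becomes complex, its rate gaining a factor $-i$ at
each simple crossing. This covers Hill's equation with turning points. We prove
the result for an arbitrary matrix Lie group, with the set of singular elements
in place of the null cone. The finite order hypothesis cannot be dropped: a
single contact of infinite order can rule out any natural parallel transport.
\end{abstract}

\tableofcontents

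\section{Introduction}

A rigid body with a fixed point moves, according to Poinsot \cite{Po}, as if a
cone attached to it were rolling on a cone at rest. Levi \cite{Le} turned this
picture into a formula. The rotation accumulated by the body is composed of a
parallel transport along one spherical curve, a rotation by the time integral
of the angular speed, and a parallel transport along a second spherical curve.
Bor and Levi \cite{BL} carried the formula over to Minkowski space, that is, to
the system
\begin{equation}\label{eq:sys}
\dot g(t)=a(t)g(t),\qquad g(0)=\II,
\end{equation}
with $a(t)\in\slt(\R)$. Hill's equation $\ddot f+q(t)f=0$ is a special case.

Their theorem requires $a(t)$ to stay off the null cone. For Hill's equation
this means that $q$ has no zeros, which excludes a quantum particle in a
potential well. Bor and Levi pose the crossing of the null cone as an open
question, in the remark attached to their Theorem 2. At the end of their
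Section 4 they also ask about the times at which the rolling curves have a null
tangent, where their curvature formula breaks down.

In this paper we remove both restrictions, as well as the restriction on the
group. The main points are the following.

\begin{itemize}
\item Parallel transport continues naturally through any contact of finite
order with the null cone. The curve need not be analytic, and the transport may
blow up exponentially on the way.
\item With this transport the decomposition formula holds, with the complex
angle $\int(-i)^{\mu}|a|\,dt$, where $\mu$ counts the contacts so far.
\item The body curve is uniquely determined by a reconstruction formula that
needs no hypothesis on its tangent.
\item All of this extends to every matrix Lie group, reductive or not. The axis
of rotation becomes a Cartan subalgebra.
\item No natural transport exists if contacts of infinite order are allowed.
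\end{itemize}

\medskip\noindent{\bf Plan of the paper.}
Section \ref{sec:back} recalls the theorem of Bor and Levi and related work.
Section \ref{sec:main} states the result for $\SL_2(\R)$, Theorem
\ref{thm:sl2}. Section \ref{sec:setup} constructs the transport in an arbitrary
matrix Lie algebra. Section \ref{sec:gen} proves the general result, Theorem
\ref{thm:gen}, and deduces Theorem \ref{thm:sl2}. The last two sections treat
Hill's equation with turning points and a contact of infinite order.

\section{Background}\label{sec:back}

Write $b\cdot x=bxb^{-1}$. The invariant form
$\ip xy=2\operatorname{tr}(xy)$ makes $\slt(\R)$ a Minkowski space, with
$\ip xx=-4\det x$. Put $|x|=|\ip xx|^{1/2}$. If $g$ solves \eqref{eq:sys}, then
$a$ is its {\em space angular velocity} and $A=g^{-1}\cdot a$ its {\em body
angular velocity}. Where $|a|\ne0$, the curves $\n=a/|a|$ and $\N=A/|A|$ lie on
the hyperboloid $H^2=\{\ip xx=-1\}$ or on $H^{1,1}=\{\ip xx=1\}$.

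\begin{theorem}[\cite{BL}]\label{thm:BL}
Suppose that $|a(t)|\neq0$ for all $t$.
\begin{enumerate}[(1)]
\item $g\cdot\N=\n$ and $g\cdot\dot\N=\dot\n$.
\item If $|\dot\n|\ne0$, the geodesic curvatures $K$ of $\N$ and $k$ of $\n$
satisfy $K=k-|a|/|\dot\n|$.
\item Conjugation by $g(t)$ consists of parallel transport backwards along
$\N$, then rotation about $a(0)$ by the angle $\int_0^t|a|\,d\tau$, then
parallel transport along $\n$.
\end{enumerate}
\end{theorem}

The transports in (3) are conjugations. If $x(t)$ is a non-null curve, the
transport along $x/|x|$ is conjugation by the solution of
\begin{equation}\label{eq:trsl2}
\dot P=\frac{[\dot x,x]}{\ip xx}\,P,\qquad P(0)=\II .
\end{equation}
Indeed, this $P$ carries $x(0)/|x(0)|$ along $x/|x|$, and for $v\perp x(0)$ the
derivative of $P\cdot v$ is a multiple of $x$. The denominator in
\eqref{eq:trsl2} is the obstacle at the null cone.

We know of no later work removing the hypotheses of Theorem \ref{thm:BL}, but
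several of our ingredients have a history. Equation \eqref{eq:trsl2} is a case
of Kato's adiabatic transport \cite{Ka}, and of the canonical connection of a
reductive homogeneous space \cite{No}. In quantum mechanics the body curve
appears, up to sign, as the companion Hamiltonian of Tong, Singh, Kwek and Oh
\cite{TSKO}. Their relation between the two moving eigenbases amounts to
statement (3) for unitary groups, as long as no eigenvalues collide.

Passing around a turning point in complex time is Zwaan's device in the WKB
theory of analytic potentials, see \cite{FF}. Cho and Kim \cite{CK} use such
detours to continue lengths and volumes across the boundary of hyperbolic
space. To make detours for curves that are only smooth, we borrow the idea of
an almost analytic extension, see \cite{MS}. Our main task is to show that the
transports along these detours converge, and that the decomposition formula
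survives the limit.

\section{The main result}\label{sec:main}

Smooth means $C^\infty$. Let $x:[0,T]\to\slt(\C)$ be a smooth curve. A time $t$
is {\em singular} if $\ip{x(t)}{x(t)}=0$, and {\em regular} otherwise. The
curve is {\em admissible} if its end times are regular and all zeros of
$\ip xx$ have finite order. There are then finitely many singular times. Every
real analytic curve with non-null endpoints is admissible.

An {\em extension} of $x$ at a singular time $t_*$ is a smooth map $\hat x$,
defined on a complex disk about $t_*$, which equals $x$ on the real axis and
whose Taylor series at $t_*$ is $\sum x^{(j)}(t_*)(z-t_*)^j/j!$, with no terms
in $\bar z$. Extensions exist. Borel's lemma gives a smooth map $y$ with this
Taylor series, and we may take $\hat x(z)=y(z)+x(\re z)-y(\re z)$.

\begin{definition}\label{def:tr}
Let $C_\rho$ be the path $[0,T]$ with each interval $[t_*-\rho,t_*+\rho]$ about
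a singular time replaced by the upper semicircle on it. For small $\rho$ the
extended curve $\hat x$ is non-null on $C_\rho$. Let $P_x^\rho$ be the
transport along it. At a regular time $t$, the {\em continued transport} and
the {\em developed velocity} of $x$ are
$$P_x(t)=\lim_{\rho\to0}P_x^\rho(t),\qquad \xi_x(t)=P_x(t)^{-1}\dot P_x(t).$$
\end{definition}

A rule assigning a group element to each curve of some class is a {\em natural
transport} if
\begin{enumerate}[(a)]
\item it is the ordinary transport on curves without singular times;
\item it is multiplicative when a curve is cut in two at a regular time;
\item conjugating the curve by a constant $b$ conjugates the transport by $b$;
\item it is unchanged by smooth orientation preserving reparametrizations, and
by multiplying the curve by a smooth function without zeros.
\end{enumerate}

\begin{theorem}\label{thm:sl2}
For admissible curves the limit in Definition \ref{def:tr} exists in
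$\SL_2(\C)$, is independent of the extensions, and is a natural transport.

Let $a(t)\in\slt(\R)$ be admissible, let $g$ solve \eqref{eq:sys}, and let
$A=g^{-1}\cdot a$. Let $\mu(t)$ be the number of zeros of $\ip aa$ in $(0,t)$,
counted with multiplicity, and put
$$\Phi(t)=\int_0^t(-i)^{\mu(\tau)}|a(\tau)|\,d\tau,\qquad
R(t)=\exp\big(\Phi(t)\,\n(0)\big).$$
Then $A$ is admissible, and the following hold.
\begin{enumerate}[(1)]
\item $g\cdot A=a$ and $g\cdot\dot A=\dot a$ at all times.
\item $\xi_A=R^{-1}\cdot\xi_a$ at all regular times. Moreover, $A$ is the only
admissible curve $x$ with $x(0)=a(0)$, $\ip xx=\ip aa$ and
$\xi_x=R^{-1}\cdot\xi_a$.
\item $g(t)=P_a(t)\,R(t)\,P_A(t)^{-1}$ at all regular times.
\end{enumerate}
\end{theorem}

Without singular times this gives Theorem \ref{thm:BL}. To see the curvature
formula, note that then $P_a^{-1}\cdot\dot\n=[\xi_a,\n(0)]$, and likewise for
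$\N$. So (2) says that, in parallel frames, $\dot\N$ is $\dot\n$ turned through
the angle $-\Phi$. Geodesic curvature is the rate of turning per unit length,
whence $K|\dot\n|=k|\dot\n|-|a|$.

Complex numbers are unavoidable, since no real conjugation takes a timelike
axis to a spacelike one. Lower semicircles would give the complex conjugate
formula. The hypothesis on the order of contact is also needed.

\begin{prop}\label{prop:sharp}
There is no natural transport with values in $\SL_2(\C)$ on the class of
smooth, nowhere zero curves in $\slt(\R)$ that have non-null endpoints and at
most one singular time.
\end{prop}

The proof is in Section \ref{sec:flat}.

\begin{rmrk}[Null tangents]
Suppose $a$ is spacelike, and split $\xi=\xi^++\xi^-$ along the two null lines
on which $\ad_{\n(0)}=\pm1$. Then (2) reads $\xi_A^\pm=e^{\mp\Phi}\xi_a^\pm$.
The tangent of $\n$ is null exactly when one of $\xi_a^\pm$ vanishes, that is,
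when one eigenline of $a(t)$ is momentarily at rest. The geodesic curvature is
undefined at such a time, but the reconstruction formula has no singularity.
\end{rmrk}

\begin{rmrk}[Why the limit is delicate]\label{rem:exp}
The curve
$$x(t)=\begin{pmatrix}t&t^4-t^2\\1&-t\end{pmatrix},\qquad \ip xx=4t^4,$$
has the parallel eigenvectors $t^{-1}e^{\pm1/(2t)}(t\pm t^2,1)$. Its transport
is thus exponentially large near $t=0$. An extension of a smooth curve is
holomorphic only up to errors smaller than every power of $\rho$, and such
errors need not be exponentially small. A Gronwall estimate therefore does not
give convergence. We shall show that the errors lie in a nilpotent subalgebra,
inside which they are amplified only polynomially.
\end{rmrk}

\section{Notation and setup}\label{sec:setup}

From now on $\g$ is any complex Lie algebra of matrices, and $G$ is the
connected matrix Lie group with Lie algebra $\g$. An algebra of real matrices
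is replaced by its complexification.

\subsection{Regular elements and their axes}

Write $\det(\lambda-\ad_x)=\lambda^r\chi_x(\lambda)$, where $\lambda^r$ is the
highest power that divides the left side for all $x\in\g$. Then
$D(x)=\chi_x(0)$ is a nonzero invariant polynomial. An element $x$ is {\em
regular} if $D(x)\ne0$. For $\slt$ we have $D(x)=-\ip xx$, and for
$\mathfrak{gl}_n$ the regular matrices are those with distinct eigenvalues.

Let $\h_x$ be the generalized kernel of $\ad_x$, and $\m_x$ the sum of its
other generalized eigenspaces. Both are invariant under $\ad\h_x$. We write
$v=v^\h+v^\m$ according to $\g=\h_x\oplus\m_x$. For regular $x\in\slt$, these
are the axis $\C x$ and its orthogonal plane.

We use two standard facts \cite[\S\S15.1--15.3, 16.1, 16.4]{Hu}. They hold for
any finite dimensional Lie algebra over an algebraically closed field of
characteristic zero.
\begin{itemize}
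\item[(F1)] If $x$ is regular, then $\h_x$ is a Cartan subalgebra, that is, it
is nilpotent and equal to its normalizer. Its dimension is $r$.
\item[(F2)] Any two Cartan subalgebras are conjugate by a product
$e^{\ad n_1}\cdots e^{\ad n_l}$, where each $n_j$ lies in a generalized
eigenspace of some $\ad_{y_j}$ with nonzero eigenvalue.
\end{itemize}
In a matrix algebra each such $n_j$ is a nilpotent matrix, since it shifts the
generalized eigenspaces of $y_j$ by that nonzero eigenvalue.

\subsection{Parallel transport}

For regular $x$ and $v\in\g$, define $\beta_x(v)$ by
$$\beta_x(v)\in\m_x,\qquad [\beta_x(v),x]=v^\m .$$
For $b\in G$, $y\in\g$ and scalars $\lambda\neq0$, $\lambda'$, the definition
gives
\begin{equation}\label{eq:beta}
\beta_{b\cdot x}(b\cdot v)=b\cdot\beta_x(v),\quad
\beta_x([y,x])=y^\m,\quad
\beta_{\lambda x}(\lambda v+\lambda'x)=\beta_x(v).
\end{equation}
The maps $\beta_x$ and $v\mapsto v^\m$ are {\em polynomial in $x$ and
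$1/D(x)$}. Indeed, since $\chi_x(0)=D(x)$, there is an identity
$1=e_1(\lambda)\chi_x(\lambda)+e_2(\lambda)\lambda^{r+1}$ with coefficients of
this kind. With $L=\ad_x$ it gives $v^\m=e_2(L)L^{r+1}v$ and
$\beta_x=-e_2(L)L^r$.

The {\em transport} along a piecewise smooth curve $x$ of regular elements is
the solution in $G$ of
$$\dot P_x=\beta_x(\dot x)P_x,\qquad P_x(0)=\II.$$
For $\slt$ this is \eqref{eq:trsl2}, because $[x,[x,v]]=\ip xxv-\ip xvx$.

\begin{lemma}\label{lem:axis}
$P_x(t)$ carries $\h_{x(0)}$ to $\h_{x(t)}$ and $\m_{x(0)}$ to $\m_{x(t)}$.
\end{lemma}

\begin{proof}
Put $c=P_x^{-1}\cdot x$. Then $\dot c=P_x^{-1}\cdot\dot x^\h\in\h_c$. Let $\Pi$
be the projection onto $\h_c$ along $\m_c$. It commutes with $\ad_c$ and with
$\ad_{\dot c}$. Differentiating $[\ad_c,\Pi]=0$ therefore gives
$[\ad_c,\dot\Pi]=0$, and so $\dot\Pi$ commutes with $\Pi$. Now $\Pi^2=\Pi$
gives $(1-2\Pi)\dot\Pi=0$. Since $(1-2\Pi)^2=1$, the projection is constant.
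\end{proof}

\begin{lemma}\label{lem:move}
Let $x$ be a curve of regular elements and $b$ a curve in $G$ with $b(0)=\II$.
Put $y=b^{-1}\cdot x$ and $\omega=\dot bb^{-1}$. Then $h=P_x^{-1}bP_y$
satisfies
$$\dot h=(P_x^{-1}\cdot\omega^\h)\,h,\qquad h(0)=\II,$$
where $\omega^\h$ is the component of $\omega$ in $\h_x$.
\end{lemma}

\begin{proof}
We have $b\cdot\dot y=\dot x-[\omega,x]$. By \eqref{eq:beta},
$b\cdot\beta_y(\dot y)=\beta_x(\dot x)-\omega^\m$. Hence
$\dot hh^{-1}=P_x^{-1}\cdot\big({-\beta_x(\dot x)}+\omega
+b\cdot\beta_y(\dot y)\big)=P_x^{-1}\cdot\omega^\h$.
\end{proof}

Singular times, admissible curves, extensions, natural transports and
Definition \ref{def:tr} now make sense in $\g$, with $D(x)$ in place of
$\ip xx$.

\subsection{Estimates in a nilpotent group}

A quantity depending on a small $\rho>0$ is {\em moderate} if it is
$O(\rho^{-M})$ for some $M$, and {\em negligible} if it is $O(\rho^M)$ for all
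$M$. (The terms come from Colombeau's generalized functions.) For functions of
$z$ near $0$ we take $\rho=|z|$.

Let $\h\subset\g$ be a nilpotent subalgebra and $H$ its simply connected group.
The logarithm identifies $H$ with $\h$, and in these coordinates the product
and the adjoint action on $\h$ are polynomial. A family in $H$ is called
moderate or negligible if its logarithm is. The moderate families then form a
group, in which the negligible ones form a normal subgroup. We write
$u\approx u'$ for equality modulo this subgroup.

We use the same letter for an element of $H$ and its image in $G$. The image of
a negligible family is $\II$ plus a negligible matrix. The image of a moderate
family may be exponentially large.

\begin{lemma}\label{lem:nil}
Let $\eta,\eta'$ be uniformly moderate $\h$-valued functions on intervals of
bounded length. Let $u,u'$ solve $\dot u=\eta u$, $\dot u'=\eta'u'$ in $H$,
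starting from the identity. Then $u$ and the action of $u^{\pm1}$ on $\h$ are
uniformly moderate. If $\eta'-\eta$ is uniformly negligible, then
$u'\approx u$.
\end{lemma}

\begin{proof}
Since $\h$ is nilpotent, the Magnus series \cite{Ma}
\begin{equation}\label{eq:magnus}
\log u=\int\eta(s)\,ds+\frac12\iint_{s'<s}[\eta(s),\eta(s')]\,ds'ds+\cdots
\end{equation}
is a finite sum of bounded multilinear expressions in $\eta$. Thus $\log u$ and
$\log u'$ are moderate, and their difference is negligible if $\eta'-\eta$ is.
Finally, $\log(u^{-1}u')$ is a polynomial in $\log u$ and $\log u'$ which
vanishes when they are equal.
\end{proof}

\subsection{A frame near a singular time}

Let $x$ be admissible, and let $\h$ be the Cartan subalgebra of its initial
point. When working near a singular time we take it as the origin of the
complex coordinate $z$, and put
$$B=\{z:\ 0<|z|\le\delta,\ \im z\ge0\}.$$

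\begin{lemma}\label{lem:frame}
Let $\hat x$ be an extension. For small $\delta$ there is a smooth map
$\sigma:B\to G$ with $\sigma(z)\cdot\h=\h_{\hat x(z)}$, such that $\sigma$,
$\sigma^{-1}$ and $d\sigma$ are moderate.

If a smooth map $\hat x'$ has the same Taylor series at $0$, its frame
$\sigma'$ can be chosen so that $\sigma'-\sigma$ and $d(\sigma'-\sigma)$ are
negligible, and $\sigma'=\sigma$ wherever $\hat x'=\hat x$.
\end{lemma}

\begin{proof}
We first reduce to a polynomial curve. Let $D(x(t))=\gamma t^m+O(t^{m+1})$ with
$\gamma\ne0$. Let $p(z)$ be the Taylor polynomial of $x$ of degree $N\ge m$,
and put $x_s=p+s(\hat x-p)$ for $0\le s\le1$. Then
$D(x_s(z))=\gamma z^m+O(|z|^{m+1})$, uniformly in $s$. So $\beta$ and its first
derivatives, evaluated at $x_s(z)$, are $O(|z|^{-M})$ with an exponent $M$
independent of $N$. Fix $N\ge\max(m,M)$.

Let $\tau(z)$ be the transport along the segment $s\mapsto x_s(z)$. Since
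$\hat x-p=O(|z|^{N+1})$ and $d(\hat x-p)=O(|z|^N)$, the coefficient
$\beta_{x_s}(\hat x-p)$ of the transport equation is bounded on $B$, together
with its first derivatives in $z,\bar z$. Hence $\tau$, $\tau^{-1}$ and $d\tau$
are bounded. By Lemma \ref{lem:axis}, $\tau(z)\cdot\h_{p(z)}=\h_{\hat x(z)}$.

Next we find a frame for $p$. The field $\K$ of convergent Puiseux series in
$z$ is algebraically closed, by the Newton--Puiseux theorem. Since $D(p)\ne0$,
$p$ is a regular element of $\g\otimes\K$, and so is the initial point of $x$.
By (F1) and (F2) over $\K$, there are nilpotent matrices $n_j\in\g\otimes\K$
such that $\sigma_p=e^{n_1}\cdots e^{n_l}$ satisfies
$\sigma_p^{-1}\cdot p\in\h\otimes\K$. The entries of $\sigma_p^{\pm1}$ belong
to $\K$. After choosing a branch of the relevant root of $z$ and shrinking
$\delta$, we get a map $\sigma_p:B\to G$ with $\sigma_p^{\pm1}$ and $d\sigma_p$
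moderate.

For $z\in B$, the element $y=\sigma_p(z)^{-1}\cdot p(z)$ is regular and lies in
$\h$. As $\h$ is nilpotent, $\h\subset\h_y$, and both have dimension $r$. Thus
$\sigma_p(z)\cdot\h=\h_{p(z)}$, and $\sigma=\tau\sigma_p$ is the required frame.

For $\hat x'$ use the same $p$ and $\sigma_p$. The coefficients of the
equations for $\tau'$ and $\tau$ are bounded and differ negligibly, and the
same holds for their first derivatives. By Gronwall's inequality, $\tau'-\tau$
and $d(\tau'-\tau)$ are negligible. Clearly $\tau'=\tau$ wherever
$\hat x'=\hat x$.
\end{proof}

Along a path in $B$ from $z_0$ to $z$, write the transport of $\hat x$ as
\begin{equation}\label{eq:gauge}
\sigma(z)\,u\,\sigma(z_0)^{-1}.
\end{equation}
Then $du=\eta u$, where
$$\eta=\sigma^{-1}\cdot\hat x^*\beta-\sigma^{-1}d\sigma$$
is a moderate $\g$-valued $1$-form. By Lemma \ref{lem:axis}, $u$ normalizes
$\h$ for every path. So the values of $\eta$ normalize $\h$, and by (F1) {\em
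they lie in $\h$}. We may therefore regard $u$ as an element of $H$. We call it
the {\em $\eta$-transport} along the path. In the second part of Lemma
\ref{lem:frame}, the difference $\eta'-\eta$ is negligible.

\subsection{Transport through a singular time}

\begin{prop}\label{prop:tr}
For an admissible curve $x$ in $\g$ and a regular time $t$, the limit $P_x(t)$
exists in $G$ and is independent of the extensions. It is a natural transport,
and it satisfies the conclusion of Lemma \ref{lem:axis}.
\end{prop}

\begin{proof}
It suffices to pass one singular time, from $-\delta$ to $\delta$.

\smallskip\noindent{\em The curvature of $\eta$ is negligible.}
The form $\beta$ is holomorphic on the set of regular elements. So its
curvature $F=d\beta-\beta\wedge\beta$ is complex bilinear and skew, with
coefficients polynomial in $x$ and $1/D(x)$. The curvature of $\eta$ is
$$F_\eta=\sigma^{-1}\cdot\hat x^*F
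=\sigma^{-1}\cdot F(\partial_z\hat x,\partial_{\bar z}\hat x)\,dz\wedge d\bar z.$$
Here $\partial_{\bar z}\hat x$ is negligible and all other factors are
moderate. Also, $F_\eta$ is $\h$-valued because $\eta$ is.

\smallskip\noindent{\em Varying the path.}
Let $z(s,\phi)$ be a family of piecewise smooth paths in $B$, with parameter
$\phi$ and fixed endpoints. Let $u(s,\phi)$ be the $\eta$-transport along them
and $W(s)$ its final value. Direct differentiation shows that
$u^{-1}(\partial_su-\eta(\partial_sz)u)$ has $\phi$-derivative
$u^{-1}\cdot F_\eta(\partial_sz,\partial_\phi z)$. Hence
\begin{equation}\label{eq:var}
W^{-1}\partial_sW=\int u^{-1}\cdot F_\eta(\partial_sz,\partial_\phi z)\,d\phi .
\end{equation}

\smallskip\noindent{\em Convergence.}
Let $W_\rho\in H$ be the $\eta$-transport along $C_\rho$ from $-\delta$ to
$\delta$, and apply \eqref{eq:var} with $s=\rho$. The real segments contribute
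nothing, since $\partial_sz$ and $\partial_\phi z$ are both real there. On the
semicircle $F_\eta$ is negligible. The path stays in $|z|\ge\rho$, so by Lemma
\ref{lem:nil} the action of $u^{-1}$ on $\h$ is moderate. Thus
$W_\rho^{-1}\partial_\rho W_\rho$ is negligible. Integrating down to $\rho=0$,
we obtain $W\in H$ with
\begin{equation}\label{eq:W}
W_\rho\approx W .
\end{equation}
By \eqref{eq:gauge}, the limit $P_x$ exists. For another extension,
$\eta'-\eta$ is negligible on the semicircle and vanishes along the real
segments. So $W'_\rho\approx W_\rho$ by Lemma \ref{lem:nil}. As
$\sigma'(\pm\delta)=\sigma(\pm\delta)$, the limit is the same.

\smallskip\noindent{\em Naturality.}
Properties (a), (b), (c), invariance under rescaling, and the conclusion of
Lemma \ref{lem:axis} hold for each $P_x^\rho$, by \eqref{eq:beta} and with the
obvious choices of extensions. They pass to the limit.

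Let $\psi$ be a reparametrization with $\psi(0)=0$ and $\psi'(0)>0$, and let
$\hat\psi$ be an extension of it. Then $\hat x\circ\hat\psi$ extends
$x\circ\psi$. Near $0$, the maps $(1-s)z+s\hat\psi(z)$, $0\le s\le1$, preserve
the real axis and the upper half plane, and change $|z|$ by factors bounded
above and below. Take the images of the semicircle of radius $\rho$ under these
maps, and join them to $\pm\delta$ by real segments. For this family the right
side of \eqref{eq:var} is negligible, as before. So the transports for $s=0$
and $s=1$ have the same limit, which proves (d).
\end{proof}

On each interval of regular times $P_x$ solves the ordinary transport equation.
At regular times we thus have
$$c_x:=P_x^{-1}\cdot x\in\h_{x(0)},\qquad
\xi_x=P_x^{-1}\cdot\beta_x(\dot x)\in\m_{x(0)}.$$
The equation $\dot P_x=P_x\xi_x$ determines $P_x$ only up to a constant factor
after each singular time. The next lemma shows that no information is lost.

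\begin{lemma}\label{lem:uniq}
Let $x,x'$ be admissible curves with $c_x=c_{x'}$ and $\xi_x=\xi_{x'}$ at all
times regular for both. Then $x=x'$.
\end{lemma}

\begin{proof}
Since $D(x)=D(c_x)=D(x')$, the singular times are the same. The matrix
$b=P_{x'}P_x^{-1}$ is constant on each interval of regular times, it equals
$\II$ on the first one, and $x'=b\cdot x$. Suppose that $b=\II$ just before a
singular time, taken as the origin. We show that $b=\II$ just after it.

The curves agree to the left of $0$, so they have the same Taylor series there.
Choose $\sigma,\sigma'$ as in Lemma \ref{lem:frame}. They agree on
$[-\delta,0)$. Write $W_\rho=V_\rho U_\rho$, where $U_\rho$ is the
$\eta$-transport along $C_\rho$ from $-\delta$ to $\rho$, and $V_\rho$ is the
one from $\rho$ to $\delta$. Then
$$P_x(\rho)=\sigma(\rho)\,u_\rho\,\sigma(-\delta)^{-1}P_x(-\delta),\qquad
u_\rho=V_\rho^{-1}W,$$
and $u_\rho\approx U_\rho$ by \eqref{eq:W}. The same holds for $x'$. Now
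$\eta'-\eta$ vanishes along $[-\delta,-\rho]$ and is negligible on the
semicircle, so $U'_\rho\approx U_\rho$. Hence $u'_\rho u_\rho^{-1}$ is
negligible. Since $\sigma^{\pm1}$ are moderate and $\sigma'-\sigma$ is
negligible,
$$b(\rho)=\sigma'(\rho)\,u'_\rho u_\rho^{-1}\,\sigma(\rho)^{-1}\to\II
\quad\text{as }\rho\to0.$$
But $b(\rho)$ is constant, so it equals $\II$.
\end{proof}

\section{The general theorem and its proof}\label{sec:gen}

Let $a$ be an admissible curve in $\g$, with extensions $\hat a$, and let
$\h=\h_{a(0)}$. On $C_\rho$ put $c^\rho=(P_a^\rho)^{-1}\cdot\hat a\in\h$. Let
$\Omega^\rho(t)\in\h$ be the finite sum \eqref{eq:magnus} for the form
$c^\rho dz$, taken along $C_\rho$ from $0$ to $t$. It plays the part of the
cumulative angle.

\begin{theorem}\label{thm:gen}
Let $\g$ be any Lie algebra of matrices. Let $a:[0,T]\to\g$ be a smooth curve
with regular endpoints, such that all zeros of $D(a(t))$ have finite order. Let
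$g$ solve \eqref{eq:sys} and put $A=g^{-1}\cdot a$. Then at each regular time
the limits $P_a(t)$, $P_A(t)$ and $R(t)=\lim_{\rho\to0}\exp\Omega^\rho(t)$
exist and are independent of the extensions, and the following hold.
\begin{enumerate}[(1)]
\item (Rolling) $g\cdot A=a$ and $g\cdot\dot A=\dot a$ at all times.
\item (Reconstruction) $A$ is the unique admissible curve satisfying, at regular
times,
$$c_A=R^{-1}\cdot c_a,\qquad \xi_A=R^{-1}\cdot\xi_a .$$
\item (Decomposition) At all regular times,
$$g(t)=P_a(t)\,R(t)\,P_A(t)^{-1}.$$
\item If $\g$ is reductive, then $c_a$ is bounded, $c_A=c_a$, and
$$R(t)=\exp\int_0^tc_a(\tau)\,d\tau .$$
\end{enumerate}
\end{theorem}

For $\g=\mathfrak{gl}_n$ the matrix $c_a(t)$ is diagonal in an eigenbasis of
$a(0)$. Its entries are the eigenvalues of $a(t)$, followed around their
collisions along the semicircles.

\begin{proof}
Since $D(A)=D(a)$, the curve $A$ is admissible, with the same singular times.
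So $P_a$ and $P_A$ exist by Proposition \ref{prop:tr}.

\medskip\noindent(1) Differentiating $a=g\cdot A$ gives
$\dot a=[a,a]+g\cdot\dot A=g\cdot\dot A$, as in \cite{BL}.

\medskip\noindent(3) Near a singular time $t_*$ write $g(t)=e^{y(t)}g(t_*)$
with $y(t)\in\g$ smooth. Extend $y$ and put $\hat g=e^{\hat y}g(t_*)$. Then
$\hat g^{-1}\cdot\hat a$ is an extension of $A$, which we use to define
$P_A^\rho$. Consider the $\g$-valued form
$$\varepsilon=d\hat g\,\hat g^{-1}-\hat a\,dz .$$
By \eqref{eq:sys} it vanishes along the real axis, and its Taylor series at
$t_*$ is zero. So it is uniformly negligible along $C_\rho$. The same is true
of its component $\varepsilon^\h$ in $\h_{\hat a}$, since the projection is
moderate.

Apply Lemma \ref{lem:move} along $C_\rho$, with $x=\hat a$ and $b=\hat g$. As
$\hat a\in\h_{\hat a}$, the matrix $h^\rho=(P_a^\rho)^{-1}\hat gP_A^\rho$
satisfies
$$dh^\rho=(c^\rho dz+e^\rho)\,h^\rho,\qquad
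e^\rho=(P_a^\rho)^{-1}\cdot\varepsilon^\h .$$
Both terms take values in $\h$, by Lemma \ref{lem:axis}.

We claim that conjugation by $P_a^\rho(z)^{-1}$, {\em restricted to
$\h_{\hat a(z)}$}, is uniformly moderate on $C_\rho$. Outside the
$\delta$-neighborhoods of the singular times, $(P_a^\rho)^{\pm1}$ are bounded,
by Proposition \ref{prop:tr}. Inside one of them, in its local coordinate,
\eqref{eq:gauge} gives
$$P_a^\rho(z)^{-1}=P_a^\rho(-\delta)^{-1}\sigma(-\delta)\;u^{-1}\;\sigma(z)^{-1}.$$
The last factor is moderate and takes $\h_{\hat a(z)}$ to $\h$. The action of
$u^{-1}$ on $\h$ is moderate by Lemma \ref{lem:nil}. The remaining factors are
bounded. This proves the claim.

Therefore $c^\rho$ is moderate and $e^\rho$ is negligible. By Lemma
\ref{lem:nil}, $\exp\Omega^\rho(t)$ equals $h^\rho(t)$ times a matrix tending
to $\II$. At a regular time, $h^\rho(t)\to P_a(t)^{-1}g(t)P_A(t)$. Hence $R(t)$
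exists and equals this product, which does not depend on the extensions.

\medskip\noindent(2) By (3), $P_A^{-1}g^{-1}=R^{-1}P_a^{-1}$. By (1) and
\eqref{eq:beta}, $A=g^{-1}\cdot a$ and
$\beta_A(\dot A)=g^{-1}\cdot\beta_a(\dot a)$. Conjugating these by $P_A^{-1}$
gives the two formulas. Uniqueness is Lemma \ref{lem:uniq}.

\medskip\noindent(4) Now $\g=\mathfrak z\oplus[\g,\g]$, with $\mathfrak z$
central and $[\g,\g]$ semisimple. The algebra $\h$ is abelian, so
$\Omega^\rho=\int c^\rho dz$ and $R^{-1}\cdot c_a=c_a$. The conjugate elements
$c^\rho$ and $\hat a$ have the same central component and the same adjoint
eigenvalues. The roots span the dual of $\h\cap[\g,\g]$, so $c^\rho$ is bounded
uniformly in $\rho$. The semicircles thus contribute $O(\rho)$ to the integral.
On the real segments $c^\rho\to c_a$ pointwise, and dominated convergence
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sl2}]
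The first assertion is Proposition \ref{prop:tr}. Here $\h=\C\,\n(0)$, so
$c^\rho=w\,\n(0)$, where $w$ is continuous along $C_\rho$ and
$$w(0)=|a(0)|,\qquad w^2\ip{\n(0)}{\n(0)}=\ip{\hat a}{\hat a}.$$
On the real segments $w$ is therefore $|a|$ times a power of $i$. Along the
semicircle about a zero $t_*$ of order $m$, the argument of $z-t_*$ decreases
by $\pi$, so that of $w$ changes by $-m\pi/2+O(\rho)$. This change is a
multiple of $\pi/2$, so it equals $-m\pi/2$ for small $\rho$. Hence
$$c_a=(-i)^\mu|a|\,\n(0).$$
The same computation gives $c_x=c_a$ for every admissible $x$ with $x(0)=a(0)$
and $\ip xx=\ip aa$. All statements now follow from Theorem \ref{thm:gen}.
\end{proof}

\section{Example: Hill's equation (turning points)}

The equation $\ddot f+q(t)f=0$ is the system \eqref{eq:sys} with
$$a=\begin{pmatrix}0&1\\-q&0\end{pmatrix},\qquad \ip aa=-4q,\qquad
\beta_a(\dot a)=-\frac{\dot q}{4q}\diag(1,-1).$$
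Let $q$ be smooth, with $q(0)\ne0$ and all zeros of finite order. Integrating
along $C_\rho$ gives
$$P_a=\diag(\lambda^{-1},\lambda),\qquad
\lambda(t)=e^{-i\pi\mu(t)/4}\,|q(t)/q(0)|^{1/4},$$
while $\Phi=2\int(-i)^\mu\sqrt{|q|}\,dt$. So the space transport consists of
the WKB amplitudes, with a phase $\pi/4$ at each simple turning point, and
$P_aR$ is the WKB approximation continued above the turning points. Theorem
\ref{thm:sl2} says that {\em the exact correction to this approximation is the
inverse transport along the body curve.}

For instance, take Mathieu's equation, $q=\omega^2(1+\epsilon\cos t)$ with
$\omega>0$. It is treated in \cite{BL} for $|\epsilon|<1$. For $\epsilon\ge1$
we have $\mu(2\pi)=2$, and the two intervals on which $q>0$ make opposite
contributions to $\Phi(2\pi)$. The period map is therefore
$$g(2\pi)=\diag(i,-i)\,e^{-iS\,\n(0)}\,P_A(2\pi)^{-1},\qquad
S=2\int_0^{2\pi}\sqrt{\max(-q,0)}\,dt .$$

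\section{Example: a flat contact (no natural transport)}\label{sec:flat}

We prove Proposition \ref{prop:sharp} with a self-similar curve. Its projection
to $H^2$ runs to the circle at infinity along an equidistant curve, and returns
along a geodesic.

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
For $-1\le t\le1$ put
$$x(t)=\begin{pmatrix}\re Z&-|Z|^2\\1&-\re Z\end{pmatrix},\qquad
Z(t)=\begin{cases}(1+i)\,e^{-1/t^2},&t<0,\\0,&t=0,\\
i\,e^{-1/t^2},&t>0.\end{cases}$$
This curve is smooth and nowhere zero. Since $\ip xx=-4(\im Z)^2$, it is
timelike except at $t=0$. For $s\ge0$ let
$$E=\diag(-\tfrac12,\tfrac12),\qquad b_s=e^{sE},\qquad
\psi_s(t)=\frac t{\sqrt{1+st^2}},\qquad t_s=\psi_s(1).$$
Then $\psi_s$ is a smooth reparametrization with $Z(\psi_s(t))=e^{-s}Z(t)$, and
therefore
\begin{equation}\label{eq:self}
x(\psi_s(t))=e^{-s}\,b_s\cdot x(t).
\end{equation}

Suppose a natural transport exists, and denote by $P[t,t']$ its value on the
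restriction of $x$ to $[t,t']$. By \eqref{eq:self}, (c) and (d),
$$P[-t_s,t_s]=b_s\,P[-1,1]\,b_s^{-1}.$$
By \eqref{eq:self} and \eqref{eq:beta}, the ordinary transport along either of
the curves $s\mapsto x(\pm t_s)$ has generator $E^\m$, the component of $E$
orthogonal to $x$. We have $\ip Ex=-2\re Z$. For $t>0$ this vanishes, so
$E^\m=E$, and (a) gives $P[t_s,1]=b_s^{-1}$. By (b),
$$P[-1,1]=P[t_s,1]\,P[-t_s,t_s]\,P[-1,-t_s]=P[-1,1]\,b_s^{-1}\,P[-1,-t_s].$$
Hence $P[-1,-t_s]=b_s$ for all $s>0$. By (a), the left side is an ordinary
transport. Differentiating at $s=0$ gives $E^\m=E$ at the point $x(-1)$. This
is false, because $\ip E{x(-1)}=-2/e$.
\end{proof}

\end{document}
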